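\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\snfa}{\textup{\#NFA}}
\newcommand{\rnl}{\textup{\textsc{RelationNL}}}
\newcommand{\Thin}{\textup{\textbf{Thin}}}
\newcommand{\Sample}{\textup{\textbf{Sample}}}

\title{A Faster FPRAS for \#NFA:\\ Guiding Forward Samples with Backward Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

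\begin{document}
\maketitle

\begin{abstract}
The problem \snfa{} asks for the number of words of length $n$ accepted by a non-deterministic finite automaton with $m$ states. Arenas, Croquevielle, Jayaram and Riveros proved that it admits a fully polynomial-time randomized approximation scheme (FPRAS). The fastest known scheme, by Meel and de Colnet, achieves relative error $\eps$ in time $\Ot(n^2m^3\eps^{-2})$.

We give an FPRAS with running time
\[
\Ot\big(n^{3/2}m^3+n^{3/2}m^{5/2}\eps^{-1}+n^2m^2+n^2m\,\eps^{-2}\big).
\]
Up to logarithmic factors, this saves a factor of at least $\min\{\sqrt n,m\}$ for all values of the parameters, and a factor $m^2$ when $\eps$ is small. With fast matrix multiplication, the time can also be bounded by $(n^2m+n^2\eps^{-2}+nm^5)^{1+o(1)}$, so that the cost of accuracy no longer depends on the automaton. The same bounds hold for almost uniform generation. Finally, we observe that any algorithm subquadratic in $n$ would beat the Monte Carlo rate $\eps^{-2}$ for counting the solutions of a DNF formula.
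\end{abstract}

\section{Introduction}

Many questions about the answers to a query are questions about the words of a fixed length in a regular language. Examples include counting the paths that match a regular path query, the tuples extracted from a document by a spanner, and the models of a non-deterministic ordered decision diagram. The common problem is \snfa: given a non-deterministic finite automaton (NFA) with $m$ states and a number $n$ in unary, count the accepted words of length $n$. It is \#P-complete, but Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR} proved that it admits an FPRAS. They deduced an FPRAS for every relation in \rnl, the class defined by non-deterministic logspace transducers. A faster algorithm for \snfa{} is thus a faster algorithm for all these problems.

For relative error $\eps$, the scheme of~\cite{ACJR} takes time $\Ot(n^{17}m^{17}\eps^{-14})$. Meel, Chakraborty and Mathur~\cite{MCM} reduced this to $\Ot((n^{10}m^2+n^6m^3)\eps^{-4})$. Meel and de Colnet~\cite{MdC} then reached $O(n^2m^3\eps^{-2}\log(nm))$ by reusing samples from one layer of the automaton in the next. Their bound is reported as the best known in the recent extension to symbolic automata~\cite{MMdC}. It is a product of three quantities: there are $n$ layers, each holds about $nm/\eps^2$ sample words, and advancing one word through the automaton costs $m^2$.

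In this paper, we show that far fewer words need to be advanced. For constant $\eps$, about $m\sqrt n$ words per layer are enough, provided that some are grown from left to right and the others from right to left. The second group tells the first which letter to read next. The two groups interact only through intersections of sets of states, and these can be estimated without consulting the transitions. For constant $\eps$ the running time drops from $\Ot(n^2m^3)$ to $\Ot(n^{3/2}m^3+n^2m^2)$. Moreover, the error can be as small as $1/\sqrt m$ at no extra cost.

Several of our ingredients are known. Summarizing each layer by samples, and generating a word letter by letter from estimated counts while recording its probability, go back to~\cite{ACJR,JVV}. Reusing samples together with the sets of states they reach is from~\cite{MdC}. Our compression rule is an instance of sensitivity sampling~\cite{LS,RY}, and our estimator for unions is a rounded form of Cohen's~\cite{Cohen}. Steering forward samples by a backward computation is a familiar way to reduce variance in sequential Monte Carlo~\cite{LCM,LCL,GJL,MSS}. What we add is a way of building such a guide for an arbitrary NFA, with a worst-case guarantee strong enough to lower the running time.

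\medskip
\noindent{\bf Proviso.} The ideal running time would be that of $\Ot(\eps^{-2})$ membership tests, as for DNF formulas~\cite{KLM}. We neither achieve this nor rule it out; Proposition~\ref{prop:barrier} explains the obstacle. Our generator is only almost uniform, so it does not replace the exactly uniform generator with preprocessing of~\cite{ACJR}.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:prelim} fixes notation. The results are stated in Section~\ref{sec:results} and applied in Section~\ref{sec:apps}. Section~\ref{sec:proof} presents and analyzes the algorithm, and Section~\ref{sec:concl} lists open problems. The remaining proofs are in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automata}

Let $A=(Q,\{0,1\},\Delta,I,F)$ be an NFA with $m=|Q|$ states, transitions $\Delta$, initial states $I$ and final states $F$. We have $|\Delta|\le 2m^2$. If $|\Delta|<m$, then $|\Delta|$ should be read as $m$ in our bounds. For $n\ge1$, let $\cL_n(A)$ be the set of accepted words of length $n$, and let $Z=|\cL_n(A)|$. In time $O(n|\Delta|)$ one can find a word of $\cL_n(A)$ or see that there is none, so we assume $Z>0$.

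For $S,T\subseteq Q$ and a word $u$, let $S\cdot u$ be the set of states reachable from $S$ by reading $u$. Let $u\cdot T$ be the set of states from which $T$ is reachable by reading $u$. Then $S\cdot u$ meets $T$ if and only if $S$ meets $u\cdot T$.

\subsection{Approximate counting and the cost model}

For $\eps,\delta\in(0,1)$, an \emph{$(\eps,\delta)$-approximation} of $Z$ is a random number $Y$ with $\Pr(|Y-Z|>\eps Z)\le\delta$. The notation $\Ot$ hides factors polylogarithmic in $n$, $m$ and $1/\eps$.

We charge one unit of time for an arithmetic operation, comparison, logarithm, exponential or rounding of real numbers, and for drawing a uniform number in $[0,1]$. Real numbers serve only as sample weights and random ranks. We do not analyze bit complexity.

\subsection{Reliable estimates}

We use the following lower-tail bound.

\begin{proposition}[Maurer~\cite{Maurer}]\label{prop:maurer}
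If $X_1,\dots,X_s$ are independent non-negative random variables with finite second moments and $y>0$, then
\[
\Pr\Big(\sum_i X_i\le\sum_i\E[X_i]-y\Big)\le\exp\Big(-\frac{y^2}{2\sum_i\E[X_i^2]}\Big).
\]
\end{proposition}

\begin{definition}
A non-negative random variable $R$ is \emph{$K$-reliable} if $\E[R]=1$, $\mathrm{Var}[R]\le 2/K$ and $\Pr(R<1/2)\le e^{-K/20}$.
\end{definition}

Such a variable may fluctuate by $1/\sqrt K$, but dividing by it creates a bias of only $O(1/K)$.

\begin{lemma}\label{lem:quot}
If $R$ and $R'$ are $K$-reliable, not necessarily independent, then
\[
\E\big[(R/R')\cdot\ind_{R'\ge1/2}\big]\le1+10/K .
\]
\end{lemma}
\begin{proof}
Put $x=R-R'$ and $y=1-R'$. When $R'\ge1/2$,
\[
R/R'=1+x+xy/R'\le1+x+2|xy|\le1+x+x^2+y^2 .
\]
The right-hand side is positive for all $x$ and $y$. Now use $\E[x]=0$, $\E[x^2]\le8/K$ and $\E[y^2]\le2/K$.
\end{proof}

\section{Our Main Results}\label{sec:results}

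Our first bound does not rely on fast matrix multiplication.

\begin{theorem}\label{thm:main}
An $(\eps,\delta)$-approximation of $|\cL_n(A)|$ can be computed in time $\Ot(T\log(2/\delta))$, where
\[
T\ =\ n^{3/2}\,|\Delta|\,\Big(m+\frac{\sqrt m}{\eps}\Big)\ +\ n^2m\,\Big(m+\frac1{\eps^2}\Big).
\]
\end{theorem}

For $|\Delta|=\Theta(m^2)$, the four terms of $T$ are smaller than $n^2m^3\eps^{-2}$ by factors of order $\sqrt n/\eps^2$, $\sqrt{nm}/\eps$, $m/\eps^2$ and $m^2$. Each of these is at least $\min\{\sqrt n,m\}$.

The algorithm can be organized around matrix products. Let $\omega\ge2$ be any constant such that $m\times m$ matrices can be multiplied with $O(m^\omega)$ operations. By~\cite{OpenAI}, every $\omega>9/4$ qualifies.

\begin{theorem}\label{thm:fmm}
Theorem~\ref{thm:main} also holds with either of the following values of $T$:
\begin{enumerate}
\item[(a)] $T=n^{3/2}m^{\omega-1}(m+\sqrt m/\eps)+n^2m^{\omega-2}(m+\eps^{-2})$;
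\item[(b)] $T=(n^2m+n^2\eps^{-2}+nm^5)^{1+\gamma}$, for any constant $\gamma>0$.
\end{enumerate}
\end{theorem}

For constant $\eps$, part (a) gives $O(n^{1.51}m^{2.26}+n^{2.01}m^{1.26})$. Part (b) uses Uzna\'nski's recent bound for rectangular products~\cite{Uzn}. With Coppersmith's classical bound~\cite{Cop} instead, it holds with $m^{13}$ in place of $m^5$. Fast matrix multiplication can also be applied to the scheme of~\cite{MdC}. However, it cannot bring that scheme below $n^2m^2\eps^{-2}$, the total size of the membership tables it writes.

The same algorithm generates words.

\begin{theorem}\label{thm:gen}
For each $T$ in Theorems~\ref{thm:main} and~\ref{thm:fmm}, one can generate in expected time $\Ot(T)$ a word of $\cL_n(A)$ whose distribution is within total variation distance $\eps$ of uniform.
\end{theorem}

All our bounds retain a term quadratic in $n$. The standard powering argument shows what removing it would entail.

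\begin{proposition}\label{prop:barrier}
Suppose that \snfa{} can be approximated within a factor $2$, with probability $3/4$, in time $O(n^am^c)$ for constants $a$ and $c$. Then a $(\eps,1/4)$-approximation of the number of solutions of a DNF formula $\varphi$ can be computed in time $\eps^{-a}|\varphi|^{O(1)}$.
\end{proposition}

As far as we know, no such algorithm for DNF formulas is known for any $a<2$.

\section{Applications of the Main Results}\label{sec:apps}

\subsection{Logspace classes}

Let $R\in\rnl$. It is shown in~\cite{ACJR} that from an input $x$ one can compute, in polynomial time, an NFA $A_x$ and a length $n$ such that the solutions for $x$ are exactly the words of $\cL_n(A_x)$. Theorem~\ref{thm:fmm}(b) separates the cost of the transducer from the cost of accuracy.

\begin{corollary}
For every $R\in\rnl$ and $\gamma>0$, there is a polynomial $p$ such that an $(\eps,1/4)$-approximation of the number of solutions for $x$ can be computed in time $p(|x|)+O((n/\eps)^{2+\gamma})$, where $n$ is the length of the solutions.
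\end{corollary}

\subsection{Information extraction}

Our proofs never use that the transition relation is the same at all positions of the word. Hence the theorems hold for \emph{layered} automata with $n$ steps, at most $m$ states per layer and at most $|\Delta|$ transitions per step.

An extended variable-set automaton~\cite{FRUVV} reads a document and, between letters, emits sets of markers that open and close variables. If it is \emph{functional}, then its answers on the document correspond bijectively to the sequences of marker sets emitted by its accepting runs.

\begin{corollary}
Given a functional extended variable-set automaton with $s$ states and transitions, and a document of length $n$, an $(\eps,1/4)$-approximation of the number of answers can be computed in time $\Ot(n^2s(s+\eps^{-2}))$, and also in time $O((n^2s+n^2\eps^{-2}+ns^5)^{1+\gamma})$.
\end{corollary}
\begin{proof}
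Encode the marker sets that occur, and the empty set, by strings of a common length $O(\log s)$. At each position of the document, replace each marker transition by a path that reads its code, and give each state a path that reads the code of the empty set and keeps the state. Let the transitions on the next letter of the document read the bit $0$. The resulting layered automaton has $O(n\log s)$ steps, each with $O(s)$ states and transitions, and accepts one word per answer. Apply Theorems~\ref{thm:main} and~\ref{thm:fmm}(b).
\end{proof}

\section{A Faster Approximation Scheme for \#NFA}\label{sec:proof}

\subsection{An overview of the algorithmic techniques}

A prefix $w$ matters only through the set $I\cdot w$. So the prefixes of a given length can be summarized by a weighted list of sets of states, which we call a sketch. To move to the next layer, one can extend each set by both letters and then discard sets at random. With $K$ sets per state, each such step adds $O(1/K)$ to the relative variance. This requires $K\approx n/\eps^2$, and recovers the bound of~\cite{MdC}.

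To do better, we extend each set by only one letter. If the letter were chosen in proportion to the number of accepted completions, the step would add no variance. We estimate these numbers from a sketch of the \emph{suffixes} with about $k$ sets per state. We prove that a step then increases the second moment of the weight of a sample by a factor of only $1+O(1/k)$. A sample can therefore travel through a block of $k$ layers before it has to be reselected, and there are only $n/k$ blocks. For constant $\eps$ we thus need $k$ backward sets and $n/k$ forward sets per state, and we take $k\approx\sqrt n$.

One difficulty remains. The backward sketch for a block has to start from a rough description of all later blocks, and obtaining one is again the problem we are solving. We break this circle with a first pass that aims at all the states at the end of each block at once, and so needs no knowledge of later blocks. Serving $m$ targets costs a factor $m$ in the number of samples, but this pass needs only constant accuracy. That is why $m$ and $\eps^{-2}$ are added, rather than multiplied, in our bounds.

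\subsection{The algorithm template}

A \emph{sketch} $\mu$ is a finite list of \emph{entries} $(S,a)$, with $\emptyset\ne S\subseteq Q$ and weight $a>0$. Its length is $|\mu|$. For $T\subseteq Q$, let $\mu(T)$ be the total weight of the entries whose set meets $T$, and let $\mu(q)=\mu(\{q\})$. Two sketches are paired by
\[
\ip\mu\nu\ =\sum_{(S,a)\in\mu}a\,\nu(S)\ =\sum_{(T,c)\in\nu}c\,\mu(T).
\]
The \emph{forward extension} $\Phi\mu$ replaces each entry $(S,a)$ by $(S\cdot0,a)$ and $(S\cdot1,a)$. The \emph{backward extension} $\Psi\nu$ replaces each entry $(T,c)$ by $(0\cdot T,c)$ and $(1\cdot T,c)$. Empty sets are dropped. Then
\[
(\Psi\nu)(S)=\nu(S\cdot0)+\nu(S\cdot1)\qquad\text{and}\qquad\ip{\Phi\mu}\nu=\ip\mu{\Psi\nu}.
\]
The exact, exponentially long, sketches of the prefixes and suffixes at layer $i$ are
\[
\alpha_i=\Phi^i\{(I,1)\}\qquad\text{and}\qquad\beta_i=\Psi^{n-i}\{(F,1)\}.
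\]
Thus $\beta_i(S)$ counts the words $u$ of length $n-i$ such that $S\cdot u$ meets $F$, and $\ip{\alpha_i}{\beta_i}=Z$ for all $i$.

Let $k$ be any integer with $mk^2\ge n(m+\eps^{-2})$ and $k\ge1$, polynomially bounded in $n$, $m$ and $1/\eps$. For a sufficiently large absolute constant $C$, set
\[
\Lambda=\lceil C\ln(2nmk/\eps)\rceil,\qquad K=\Lambda k,\qquad M=\Lambda^2mk,\qquad\eta=\frac{\eps^2}{Cn}.
\]
Since $C$ is large, we have $\Lambda\ge C/2$ and
\begin{equation}\label{eq:small}
(3n+M)\,e^{-K/20}\le\eta,\qquad m\,e^{-\Lambda/4}\le\eta .
\end{equation}
Divide the $n$ steps into $t=\lceil n/k\rceil$ \emph{blocks}, with endpoints $0=i_0<\dots<i_t=n$ and lengths $\ell_j=i_j-i_{j-1}\le k$. If $t\ge2$, then $t\le2n/k$. Hence
\begin{equation}\label{eq:M}
M\ge\frac{\Lambda^2n(m+\eps^{-2})}{k},\qquad\text{and}\qquad M\ge\frac{\Lambda^2t\,(m+\eps^{-2})}2\quad\text{if }t\ge2 .
\end{equation}

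\begin{algorithm}[Template]\label{alg:main}\leavevmode
\begin{enumerate}
\item For $1\le j<t$, compute a rough approximation $\hat\beta_j$ of $\beta_{i_j}$ (Section~\ref{sec:cover}). Set $\hat\beta_t=\{(F,1)\}$.
\item Set $\mu_0=\{(I,1)\}$. For $j=1,\dots,t$, set $\mu_j=\Sample(\mu_{j-1},\hat\beta_j,\ell_j)$ (Section~\ref{sec:sample}).
\item Return $Y=\mu_t(F)$.
\end{enumerate}
\end{algorithm}

\subsection{Compressing a sketch and estimating its values}

The procedure $\Thin(\mu)$ treats the entries $(S,a)$ of $\mu$ independently. It sets
\[
\rho(S)=\min_{q\in S}\mu(q)/K,\qquad p=\min\{1,a/\rho(S)\},
\]
keeps the entry with probability $p$, and in that case gives it weight $a/p$. This takes time $O(m|\mu|)$.

\begin{lemma}\label{lem:thin}
The sketch $\mu'=\Thin(\mu)$ has expected length at most $Km$. For every fixed sketch $\phi$ with $\ip\mu\phi>0$, the ratio $\ip{\mu'}\phi/\ip\mu\phi$ is $K$-reliable.
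\end{lemma}
\begin{proof}
The expected length is at most $\sum_{(S,a)}\sum_{q\in S}Ka/\mu(q)\le Km$.

Put $W=\ip\mu\phi$. Each entry contributes $a\phi(S)$ to $\ip{\mu'}\phi$ in expectation, so the mean is $W$. Only entries with $p<1$ are random, and such an entry contributes either $0$ or $\rho(S)\phi(S)$. If $T$ meets $S$ in a state $q$, then $\rho(S)\le\mu(q)/K\le\mu(T)/K$. Therefore
\[
\rho(S)\phi(S)\le\sum_{(T,c)\in\phi}c\,\mu(T)/K=W/K .
\]
The second moments of the random contributions thus sum to at most $W^2/K$. This bounds the variance. By Proposition~\ref{prop:maurer}, it also gives $\Pr(\ip{\mu'}\phi<W/2)\le e^{-K/8}$.
\end{proof}

Evaluating $\nu(S)$ exactly for a thinned sketch $\nu$ would cost about $Km^2$. We save a factor $m$ by building an \emph{index} for $\nu$, following~\cite{Cohen}. For each $r\in\{1,\dots,K\}$, draw $\theta_r$ uniformly from $[0,1)$. For each $r$ and each entry $(T,c)$, draw an exponential variable $\xi$ of mean $1$, and give the entry the \emph{$r$-th level}
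\[
\lceil\log_2(\xi/c)-\theta_r\rceil .
\]
All draws are independent. For each state $q$, store the least $r$-th level $\lambda_r(q)$ of an entry containing $q$, or $\infty$ if there is none. For a set $S$, put $\lambda_r(S)=\min_{q\in S}\lambda_r(q)$ and
\[
\tilde\nu(S)=\Big(\frac{\ln2}K\sum_{r=1}^K2^{\lambda_r(S)+\theta_r}\Big)^{-1}.
\]
By convention $\tilde\nu(S)=0$ when the levels are infinite, which happens exactly when $\nu(S)=0$. Building the index takes time $O(mK(|\nu|+1))$, and evaluating $\tilde\nu(S)$ takes time $O(mK)$. The levels are integers only for the sake of Theorem~\ref{thm:fmm}.

\begin{lemma}\label{lem:index}
For every fixed $S$ with $\nu(S)>0$, the ratio $\nu(S)/\tilde\nu(S)$ is $K$-reliable.
\end{lemma}
\begin{proof}
Fix $r$. The minimum $y$ of $\xi/c$ over the entries that meet $S$ is exponential with rate $\nu(S)$, and $\lambda_r(S)=\lceil\log_2y-\theta_r\rceil$. So $2^{\lambda_r(S)+\theta_r}=y\,2^V$, where $V$ is uniform on $[0,1)$ and independent of $y$. We have $\E[2^V]=1/\ln2$ and $\E[4^V]=3/(2\ln2)$. Hence $\nu(S)/\tilde\nu(S)$ is the average of $K$ independent non-negative variables with mean $1$ and second moment $3\ln2<2.1$. Its variance is below $2/K$, and by Proposition~\ref{prop:maurer} it is below $1/2$ with probability at most $e^{-K/17}$.
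\end{proof}

\subsection{Guided sampling across a block}\label{sec:sample}

The next procedure moves a sketch $\mu$ forward by $\ell$ layers, aiming at a sketch $\nu$ placed at the end of the block. Throughout, $1\le\ell\le\min\{k,n\}$ and $|\mu|\le M$.

\begin{algorithm}[$\Sample(\mu,\nu,\ell)$]\label{alg:sample}\leavevmode
\begin{enumerate}
\item Set $\nu_\ell=\nu$, and $\nu_{i-1}=\Thin(\Psi\nu_i)$ for $i=\ell,\dots,1$.
\item Build independent indexes $\tilde\nu_0,\dots,\tilde\nu_\ell$.
\item If $\ip\mu{\nu_0}=0$, return the empty sketch. Otherwise, return the $M$ entries obtained by independent repetitions of the following.
\begin{enumerate}
\item Choose an entry $(U_0,a)$ of $\mu$ with probability proportional to $a\,\tilde\nu_0(U_0)$.
\item For $i=1,\dots,\ell$, choose $u_i\in\{0,1\}$ with probability proportional to $\tilde\nu_i(U_{i-1}\cdot u_i)$, and set $U_i=U_{i-1}\cdot u_i$.
\item Output $(U_\ell,\ a/(M\pi))$, where $\pi$ is the product of the probabilities of these $\ell+1$ choices.
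\end{enumerate}
\end{enumerate}
\end{algorithm}

Step 3(b) is well defined, since $\nu_{i-1}(U)>0$ implies $\nu_i(U\cdot0)+\nu_i(U\cdot1)>0$. We call the outcome of Steps 1 and 2 the \emph{guide}.

A \emph{path} $x$ consists of an entry $(S,a)$ of $\mu$ and a word $u\in\{0,1\}^\ell$. We write $a_x=a$ and $S_x=S\cdot u$. Given the guide, let $\pi(x)$ be the probability that one repetition follows $x$. The expected total weight of the outputs that follow $x$ is $a_x$ if $\pi(x)>0$, and $0$ otherwise.

Suppose that we start from $\{(I,1)\}$, call $\Sample$ repeatedly, and label each entry by the concatenation of the words along its ancestry. By induction, whatever sketches are aimed at,
\begin{equation}\label{eq:sub}
\text{the entries labeled by any given word have expected total weight at most }1 .
\end{equation}

Ideally, paths would be drawn from the distribution
\[
\pi^*(x)=a_x\,\nu(S_x)/W,\qquad\text{where }W=\ip{\Phi^\ell\mu}\nu=\sum_xa_x\,\nu(S_x).
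\]
Only paths with $\nu(S_x)>0$ are ever followed. The following proposition is the core of the analysis.

\begin{proposition}\label{prop:guide}
For every path $x$ with $\nu(S_x)>0$, there is an event $\cE_x$, determined by the guide, such that $\pi(x)>0$ on $\cE_x$, $\Pr(\cE_x)\ge1-\eta$, and
\[
\E\Big[\ind_{\cE_x}\,\frac{\pi^*(x)}{\pi(x)}\Big]\le e^{\ell/k}.
\]
\end{proposition}
\begin{proof}
Let $U_0,\dots,U_\ell$ be the sets along $x$. We treat the two steps that build the guide in turn.

\emph{Thinning.} For $i=\ell,\dots,1$, define
\[
A_i=\frac{\ip{\Phi^{i-1}\mu}{\nu_{i-1}}}{\ip{\Phi^{i-1}\mu}{\Psi\nu_i}},\qquad B_i=\frac{\nu_{i-1}(U_{i-1})}{(\Psi\nu_i)(U_{i-1})}.
\]
Condition on $\nu_\ell,\dots,\nu_i$, and suppose that $\nu_i(U_i)>0$. Then both denominators are positive, and both ratios are $K$-reliable by Lemma~\ref{lem:thin}. If also $B_i\ge1/2$, then $\nu_{i-1}(U_{i-1})>0$ and we can continue with $i-1$. The hypothesis on $x$ starts this process at $i=\ell$.

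Let $\cE'$ be the event that $B_i\ge1/2$ for all $i$. It fails with probability at most $\ell e^{-K/20}$. Applying Lemma~\ref{lem:quot} to one factor at a time gives
\begin{equation}\label{eq:thinstep}
\E\Big[\ind_{\cE'}\prod_{i=1}^\ell\frac{A_i}{B_i}\Big]\le(1+10/K)^\ell .
\end{equation}
On $\cE'$, let $\pi^\circ(x)$ be the probability that $x$ would have if Step 3 used the exact values $\nu_i$ instead of $\tilde\nu_i$. Then
\[
\pi^\circ(x)=\frac{a_x\,\nu_0(U_0)}{\ip\mu{\nu_0}}\prod_{i=1}^\ell\frac{\nu_i(U_i)}{(\Psi\nu_i)(U_{i-1})}=\frac{a_x\,\nu(S_x)}{\ip\mu{\nu_0}}\prod_{i=1}^\ell B_i .
\]
The denominator of $A_i$ equals $\ip{\Phi^i\mu}{\nu_i}$, so $\prod_iA_i$ telescopes to $\ip\mu{\nu_0}/W$. Hence
\begin{equation}\label{eq:tele}
\pi^*(x)/\pi^\circ(x)=\prod_{i=1}^\ell A_i/B_i .
\end{equation}

\emph{Indexes.} Now fix $\nu_0,\dots,\nu_\ell$ for which $\cE'$ holds, and consider the choice along $x$ that uses $\tilde\nu_i$. Let $o$ range over its options whose probability $p_o$ under the exact values is positive. There are at most $M$ options if $i=0$, and at most two otherwise. Let $G_o$ be the ratio $\nu_i/\tilde\nu_i$ at the set to which $o$ leads. It is $K$-reliable by Lemma~\ref{lem:index}.

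The actual probability of $o$ is proportional to $p_o/G_o$. So, for the option $o^*$ taken by $x$, the exact probability divided by the actual one is
\[
\sum_op_o\,\frac{G_{o^*}}{G_o}.
\]
By Lemma~\ref{lem:quot}, the expectation of this sum, restricted to the event that every $G_o\ge1/2$, is at most $1+10/K$.

Let $\cE_x$ be the event that $\cE'$ holds and that every $G_o\ge1/2$ in all $\ell+1$ choices. It fails with probability at most $(3\ell+M)e^{-K/20}\le\eta$, by~\eqref{eq:small}. The indexes are independent, so given $\nu_0,\dots,\nu_\ell$, the expectation of $\ind_{\cE_x}\pi^\circ(x)/\pi(x)$ is at most $(1+10/K)^{\ell+1}$. Together with~\eqref{eq:thinstep} and~\eqref{eq:tele}, this bounds the expectation in the statement by $(1+10/K)^{2\ell+1}\le e^{30\ell/K}\le e^{\ell/k}$.
\end{proof}

The events $\cE_x$ are used only in the analysis. We apply the proposition in the following form.

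\begin{corollary}\label{cor:var}
Let $f$ be a fixed function on paths with $0\le f(x)\le c\,\nu(S_x)$ for all $x$, and let $H=\sum_xa_xf(x)$. Let $X$ be the sum of $f(x)\,a_x/(M\pi(x))$ over those repetitions in Step 3 whose path $x$ satisfies $\cE_x$. Then $X=H-D+d$, where $D\in[0,H]$ is determined by the guide, $d$ has mean zero given the guide, and
\[
\E[D]\le\eta H,\qquad\E[d^2]\le\frac{e^{\ell/k}\,cWH-(1-\eta)^2H^2}{M}.
\]
\end{corollary}
\begin{proof}
All sums below range over the paths with $f(x)>0$. Given the guide, $X$ has mean $\sum_x\ind_{\cE_x}a_xf(x)$. Write this mean as $H-D$; then $\E[D]\le\eta H$. The conditional variance of $X$ is
\[
\frac1M\Big(\sum_x\ind_{\cE_x}\frac{a_x^2f(x)^2}{\pi(x)}-(H-D)^2\Big).
\]
By Proposition~\ref{prop:guide}, the expectation of the sum is at most
\[
e^{\ell/k}\sum_x\frac{a_x^2f(x)^2}{\pi^*(x)}=e^{\ell/k}\,W\sum_xa_xf(x)\,\frac{f(x)}{\nu(S_x)}\le e^{\ell/k}\,cWH .
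\]
Finally, $\E[(H-D)^2]\ge(1-\eta)^2H^2$ by Jensen's inequality.
\end{proof}

\subsection{Computing the rough sketches}\label{sec:cover}

We now implement Step 1 of Algorithm~\ref{alg:main}, which is needed only when $t\ge2$. We describe a pass from left to right, and afterwards apply it to the reverse automaton.

\begin{algorithm}[Aiming at all states]\label{alg:cover}
Set $\sigma_0=\{(I,1)\}$. For $j=1,\dots,t$:
\begin{enumerate}
\item In $\Lambda$ independent runs, apply $\mu\mapsto\Thin(\Phi\mu)$ to $\sigma_{j-1}$ a total of $\ell_j$ times. For each state $q$, let $N(q)$ be the median of the values at $q$ of the $\Lambda$ resulting sketches.
\item Let $\nu$ have an entry $(\{q\},1/N(q))$ for each $q$ with $N(q)>0$.
\item Set $\sigma_j=\Sample(\sigma_{j-1},\nu,\ell_j)$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:cover}
Let $t\ge2$. For every $J\le t$ and $T\subseteq Q$,
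\[
\E[\sigma_J(T)]\le\alpha_{i_J}(T)\qquad\text{and}\qquad\Pr\big(\sigma_J(T)\ge\alpha_{i_J}(T)/2\big)\ge1/2 .
\]
\end{proposition}
\begin{proof}
The first claim follows from~\eqref{eq:sub}. For the second, assume that $T\ne\emptyset$, and define for $j\le J$
\[
\phi_j=\Psi^{i_J-i_j}\{(T,1)\},\qquad H_j=\ip{\sigma_j}{\phi_j}.
\]
Then $H_0=\alpha_{i_J}(T)$ and $H_J=\sigma_J(T)$. Fix $j\ge1$, condition on all that precedes block $j$, and put $\sigma^+=\Phi^{\ell_j}\sigma_{j-1}$ and $H=H_{j-1}=\ip{\sigma^+}{\phi_j}$.

We first examine the medians. If $\sigma^+(q)=0$, then $N(q)=0$. Otherwise, follow one run, and pair its current sketch with $\Psi^r\{(\{q\},1)\}$, where $r$ is the number of remaining steps. By Lemma~\ref{lem:thin}, each step multiplies this pairing by a conditionally $K$-reliable factor, unless it is already zero. So the final value at $q$ has mean $\sigma^+(q)$ and relative variance at most $(1+2/K)^k-1\le4/\Lambda$. By Chebyshev's inequality, it is within a factor $2$ of $\sigma^+(q)$ with probability at least $7/8$. By Hoeffding's inequality, the median fails to be so with probability at most $e^{-\Lambda/4}$. Hence, by~\eqref{eq:small}, with probability at least $1-\eta$,
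\begin{equation}\label{eq:N}
\sigma^+(q)/2\le N(q)\le2\sigma^+(q)\qquad\text{for all }q\in Q .
\end{equation}

Suppose that~\eqref{eq:N} holds and that $H>0$. In the call to $\Sample$ we have $W=\ip{\sigma^+}\nu\le2m$. Let $x$ be a path, and let $(T',c')$ be an entry of $\phi_j$ that meets $S_x$ in a state $q$. Then $\sigma^+(q)>0$, and so
\[
1\le2\sigma^+(q)/N(q)\le2\,\sigma^+(T')\,\nu(S_x).
\]
Multiplying by $c'$ and summing over these entries gives $\phi_j(S_x)\le2H\,\nu(S_x)$. Corollary~\ref{cor:var} therefore applies with $f(x)=\phi_j(S_x)$ and $c=2H$. It yields a variable $X\le H_j$ with
\[
\E[X]\ge(1-\eta)H,\qquad\E[X^2]\le(1+4em/M)H^2 .
\]

Put $R_j=X/H$ in this case. Put $R_j=1$ if $H=0$, and $R_j=0$ if $H>0$ but~\eqref{eq:N} fails. Then $H_j\ge R_jH_{j-1}$ always. Given the earlier blocks, $\E[R_j]\ge(1-\eta)^2$ and $\E[R_j^2]\le1+11m/M$. By~\eqref{eq:M}, the product $R=R_1\cdots R_J$ satisfies
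\[
\E[R]\ge1-2t\eta\ge1-2/C,\qquad\E[R^2]\le e^{11mt/M}\le e^{22/\Lambda^2}.
\]
For large $C$, Chebyshev's inequality gives $\Pr(R\ge1/2)\ge1/2$. Since $H_J\ge RH_0$, the claim follows.
\end{proof}

Now reverse the transitions of $A$, exchange $I$ and $F$, and take the blocks in the opposite order. This exchanges $\Phi$ with $\Psi$, so Algorithm~\ref{alg:cover} approximates the sketches $\beta_{i_j}$. Run it $\Lambda$ times independently. Let $\hat\beta_j$ be the concatenation of the $\Lambda$ approximations of $\beta_{i_j}$, with all weights divided by $\Lambda$. Then $|\hat\beta_j|\le\Lambda M$, and for every fixed $S\subseteq Q$,
\begin{equation}\label{eq:rough}
\E[\hat\beta_j(S)]\le\beta_{i_j}(S),\qquad\Pr\Big(\hat\beta_j(S)<\frac{\beta_{i_j}(S)}{2\Lambda}\Big)\le2^{-\Lambda}\le\eta .
\end{equation}
Both statements hold trivially for $j=t$.

\subsection{The main algorithm, its correctness and its complexity}

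Algorithm~\ref{alg:main} is now fully specified. By~\eqref{eq:sub} its output satisfies $\E[Y]\le Z$, so it suffices to control its shortfall. We write $y_+=\max\{y,0\}$.

\begin{proposition}\label{prop:final}
The output of Algorithm~\ref{alg:main} satisfies $\E[(Z-Y)_+]\le\eps Z/20$.
\end{proposition}
\begin{proof}
Suppose first that $t=1$, so that $n\le k$. Apply Corollary~\ref{cor:var} with $f(x)=\hat\beta_1(S_x)$ and $c=1$. Then $W=H=Z$ and $X\le Y$. Using $e^{n/k}\le1+2n/k$ and~\eqref{eq:M}, we get
\[
\E[(Z-Y)_+]\le\E|X-Z|\le\eta Z+Z\sqrt{\frac{2n/k+2\eta}M}\le\eta Z+Z\sqrt{\frac{2\eps^2}{\Lambda^2}+2\eta}.
\]
This is at most $\eps Z/20$ for large $C$.

Now let $t\ge2$. For $j\ge1$, call $S$ \emph{safe at $j$} if $\hat\beta_j(S)\ge\beta_{i_j}(S)/(2\Lambda)$. Every set is safe at $t$, and we declare every set safe at $0$. Define
\[
f_t=\beta_n,\qquad f_{j-1}(S)=\ind_{S\text{ is safe at }j-1}\sum_{u\in\{0,1\}^{\ell_j}}f_j(S\cdot u).
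\]
By induction $f_j\le\beta_{i_j}$. Since $f_j$ vanishes on sets that are not safe at $j$, we have $f_j\le2\Lambda\hat\beta_j$ for $j\ge1$. The number $f_0(I)$ counts the accepted words whose prefix of length $i_j$ leads to a set that is safe at $j$, for every $j$. By~\eqref{eq:rough},
\begin{equation}\label{eq:start}
0\le\E[Z-f_0(I)]\le t\eta Z,\qquad f_0(I)\le Z .
\end{equation}

Call the entry of $\mu_0$ \emph{green}. Call an entry of $\mu_j$ green if it comes from a path $x$ such that $\cE_x$ holds and the first entry of $x$ is green and has a set that is safe at $j-1$. Let $X_j$ be the sum of $a\,f_j(S)$ over the green entries $(S,a)$ of $\mu_j$. Then $X_0=f_0(I)$ and $X_t\le Y$.

Condition on the rough sketches and on the first $j-1$ calls in Step 2. Apply Corollary~\ref{cor:var} to the next call with $c=2\Lambda$, taking $f(x)=f_j(S_x)$ if $x$ starts at a green entry that is safe at $j-1$, and $f(x)=0$ otherwise. Then $H=X_{j-1}$ and $X=X_j$. So $X_j=X_{j-1}-D_j+d_j$, where $D_j\ge0$ and, conditionally,
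\[
\E[d_j]=0,\qquad\E[D_j]\le\eta X_{j-1},\qquad\E[d_j^2]\le\frac{6\Lambda\,W_jX_{j-1}}M,\qquad W_j=\ip{\Phi^{\ell_j}\mu_{j-1}}{\hat\beta_j}.
\]
Unconditionally, $\E[X_j]\le\E[X_0]\le Z$. Also, by~\eqref{eq:sub} and~\eqref{eq:rough},
\[
\E[W_j]\le\E\ip{\alpha_{i_j}}{\hat\beta_j}\le\ip{\alpha_{i_j}}{\beta_{i_j}}=Z .
\]

Let $\tau$ be the first $j$ with $X_j>2Z$, or $t$ if there is none. The event $j\le\tau$ is determined before the $j$-th call, and on it $X_{j-1}\le2Z$. Martingale differences are orthogonal, so~\eqref{eq:M} gives
\[
\E\Big[\Big(\sum_{j\le\tau}d_j\Big)^2\Big]\le\sum_{j=1}^t\frac{12\Lambda Z\,\E[W_j]}M\le\frac{12\Lambda t}M\,Z^2\le\frac{24\,\eps^2}\Lambda\,Z^2 .
\]
Moreover $\sum_j\E[D_j]\le t\eta Z$. Together with~\eqref{eq:start}, this shows that for large $C$,
\[
\E|X_\tau-Z|\le2t\eta Z+\eps Z\sqrt{24/\Lambda}\le\eps Z/20 .
\]
It remains to note that $(Z-Y)_+\le|X_\tau-Z|$. If $\tau=t$, this holds because $X_t\le Y$. If $\tau<t$, the right-hand side exceeds $Z$.
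\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\E[Y]\le Z$, we have $\E|Y-Z|\le2\,\E[(Z-Y)_+]\le\eps Z/10$. By Markov's inequality, $|Y-Z|\le\eps Z$ with probability at least $9/10$.

Every sketch that the algorithm builds has expected length $\Ot(mk)$. Over all passes, each layer of the automaton is handled $O(\Lambda^2)$ times, and each time the work consists of at most the following:
\begin{itemize}
\item extending $\Ot(mk)$ sets by a letter, in time $\Ot(mk|\Delta|)$;
\item thinning, in time $\Ot(m^2k)$;
\item building an index and evaluating it on $O(M)$ sets, in time $\Ot(m^2k^2)$.
\end{itemize}
The expected total time is therefore $\Ot(n\cdot mk\,(|\Delta|+mk))$. For the least admissible $k$,
\[
mk=O\big(\sqrt n\,(m+\sqrt m/\eps)\big),\qquad m^2k^2=O\big(nm(m+\eps^{-2})\big),
\]
so the expected time is $\Ot(T)$. Stop a run when it exceeds ten times this bound. It then succeeds with probability at least $4/5$, and the median of $O(\log(2/\delta))$ runs is an $(\eps,\delta)$-approximation.
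\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Run Algorithm~\ref{alg:main}, keeping for each entry a pointer to its parent and the word read in its block. Every entry of $\mu_t$ meets $F$, so its label is an accepted word, and $Y$ is the total weight of $\mu_t$. Output the label of an entry chosen with probability proportional to its weight. If $Y=0$, output any word of $\cL_n(A)$.

For $B\subseteq\cL_n(A)$, let $Y_B$ be the weight of the entries with labels in $B$. Given the run, the output lies in $B$ with probability at most $Y_B/Z+(1-Y/Z)_+$. Indeed, for $Y>0$ we have $Y_B/Y-Y_B/Z=(Y_B/Y)(1-Y/Z)$, and for $Y=0$ the bound is $1$. By~\eqref{eq:sub} and Proposition~\ref{prop:final}, the output lies in $B$ with probability at most $|B|/Z+\eps/20$. This bounds the total variation distance. The expected running times are those established above and in Appendix~\ref{sec:fmm}.
\end{proof}

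\section{Concluding Remarks}\label{sec:concl}

Two gaps separate Theorem~\ref{thm:main} from the ideal bound $\Ot(n|\Delta|\eps^{-2})$. The first is the quadratic dependence on $n$. By Proposition~\ref{prop:barrier}, the ideal bound would give a DNF counting algorithm whose running time is nearly linear in $1/\eps$, so progress here must also be progress on that older problem.

The second is the factor $m$ that our first pass pays for aiming at all states. When the automaton splits into independent parts, each part needs its own samples, but each sample is cheap to advance. When the parts interact strongly, samples are expensive but can be shared. We do not know how to exploit this trade-off in general. In particular, we leave open whether \snfa{} can be approximated in time $\Ot(nm|\Delta|+n^2|\Delta|\eps^{-2})$.

\appendix
\section{Proofs of the Remaining Results}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:fmm}}\label{sec:fmm}

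Only the implementation changes, so the analysis of the error is unaffected. We advance the $M$ repetitions of $\Sample$ together, one layer at a time. Extending a list of sets by a letter is a Boolean matrix product. The minima needed for the indexes reduce to Boolean products as follows.

\begin{lemma}\label{lem:min}
Let $P$ be an $n_1\times n_2$ Boolean matrix and $L$ an $n_2\times n_3$ integer matrix. Suppose we are given integers $w\ge1$ and $g_1,\dots,g_{n_2}$ with $|L_{hr}-g_h|\le w$ for all $h$ and $r$. Then all values $\min\{L_{hr}:P_{ih}=1\}$ can be computed with $O(w^2)$ Boolean products of shape $n_1\times n_2\times n_3$ and $O(w^2(n_1n_2+n_2n_3+n_1n_3))$ further operations.
\end{lemma}
\begin{proof}
For a non-zero row $i$ of $P$, let $s_i=\min\{g_h:P_{ih}=1\}$. The minima for this row lie in $[s_i-w,s_i+w]$. They cannot be attained at an $h$ with $g_h>s_i+2w$, so we set $P_{ih}=0$ for all such $h$.

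Fix a residue $\rho$ modulo $2w+1$ and an integer $y\in[-w,w]$. For each $h$, let $s(h)$ be the unique integer in $[g_h-2w,g_h]$ congruent to $\rho$. Multiply $P$ by the Boolean matrix whose $(h,r)$ entry indicates that $L_{hr}\le s(h)+y$. If $s_i\equiv\rho$, then $s(h)=s_i$ whenever $P_{ih}=1$. So the $(i,r)$ entry of the product says whether the minimum for $(i,r)$ is at most $s_i+y$. Trying all $\rho$ and $y$ determines all the minima.
\end{proof}

Consider the index of a sketch $\nu$. Let $w=2+\lceil\max|\log_2\xi|\rceil$, the maximum being over its $K|\nu|$ exponential variables. All levels of an entry $(T,c)$ are within $w$ of $g=\lceil\log_2(1/c)\rceil$. So Lemma~\ref{lem:min} computes all the values $\lambda_r(q)$, with products of shape $m\times|\nu|\times K$. In turn, the values $\lambda_r(q)$ of a state $q$ with $\nu(q)>0$ are within $w$ of the least $g$ of an entry containing $q$. So Lemma~\ref{lem:min} also computes $\lambda_r(S)$ for $O(M)$ sets $S$, with products of shape $O(M)\times m\times K$.

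The variables $|\log_2\xi|$ have exponential tails, so $\E[w^2\mid\nu]=O(\log^2(K|\nu|+2))$. The length $|\nu|$ is either at most $\Lambda M$, or conditionally a sum of independent Bernoulli variables with total mean at most $Km$. Hence $w^2$ contributes only a polylogarithmic factor to the expected cost. Up to such factors, each layer costs $m^2k+mk^2$ operations and one product of each of the shapes
\[
mk\times m\times m,\qquad m\times mk\times k,\qquad mk\times m\times k .
\]

For (a), cut the matrices into $m\times m$ blocks. The cost per layer is
\[
\Ot\big(k\lceil k/m\rceil m^\omega\big)=\Ot(km^\omega+k^2m^{\omega-1}).
\]
Multiplying by $n$ and taking the least admissible $k$ gives the stated bound.

For (b), take the least admissible $k$ with $k\ge m^2$. Then $nmk^2=O(n^2m+n^2\eps^{-2}+nm^5)$. The first product costs $O(m^3k)=O(mk^2)$ by the naive method. The other two split into $m$ products of shape $m\times k\times k$ or $k\times m\times k$. Uzna\'nski~\cite{Uzn} proved that a product of shape $k\times\lceil\sqrt k\rceil\times k$ can be computed with $k^{2+o(1)}$ operations, and exponents of matrix multiplication are invariant under permuting the three dimensions. The total cost is therefore $\Ot(nmk^{2+\gamma})$ for every $\gamma>0$, which gives (b). Coppersmith~\cite{Cop} proved the same bound for shape $k\times k^{0.17}\times k$; with it, one takes $k\ge m^6$ instead.

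In both cases, worst-case time and failure probability $\delta$ are obtained as in the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:barrier}}

Let $\varphi$ have $s$ terms, $v$ variables and $z$ solutions. Build an NFA with one state that is both initial and final. For each satisfiable term, add a cycle of length $v$ through this state that reads exactly the assignments satisfying the term. The automaton has $O(sv)$ states. Its accepted words of length $Nv$ are the concatenations of $N$ solutions of $\varphi$, so there are $z^N$ of them.

Take $N=\lceil1/\eps\rceil$. The $N$-th root of a factor-$2$ estimate of $z^N$ lies between $2^{-\eps}z\ge(1-\eps)z$ and $2^\eps z\le(1+\eps)z$. The time taken is $O((Nv)^a(sv)^c)=\eps^{-a}|\varphi|^{O(1)}$. \qed

\end{document}
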